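\documentclass{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\e}[1]{\mathbf{E}_{#1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
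\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Descent for compact generators in chromatic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathew asked whether the existence of a compact generator in a linear $\infty$-category can be checked after base change along the Hopkins--Ravenel map $L_nS^0\to E_n$, possibly in a $K(n)$-local sense. We answer this at all primes and heights. An $E(n)$-local category has a compact generator if and only if its base changes to $E_n$ and to $\Q$ both do. The rational condition cannot be dropped: we construct a category with no nonzero compact objects whose $2$-periodization has a compact generator. Descent does hold $K(n)$-locally, along $L_nS^0\to L_nMU$, and for Brauer spaces. We also show that Morava $K$-theories detect compact generation of dualizable $E(n)$-local categories, and that compact generators descend along all connective descendable extensions of $\F_p$-algebras.
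\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a quasi-compact, quasi-separated scheme. The derived category of $X$ is generated by one compact object, so it is the category of modules over a ring spectrum. To\"en \cite{Toen} explained this by a local-to-global principle: a sheaf of categories on $X$ which has a compact generator locally in the fppf topology has one globally. His theorem is what allows derived Azumaya algebras to be glued, and hence Brauer groups to be computed by descent. Lurie \cite[Theorem 6.1]{DAGXI} and Antieau--Gepner \cite{AG} proved the corresponding statement for \'etale covers of ring spectra.

The covers that matter in chromatic homotopy theory are far from \'etale. They belong to a larger class, introduced by Mathew in his work on Galois groups \cite{Mathew}: a map $A\to B$ of $\e\infty$-rings is \emph{descendable} if $B$ generates $\Mod(A)$ as a thick $\otimes$-ideal. The basic example, due to Hopkins and Ravenel, is the map $L_nS^0\to E_n$ to Morava $E$-theory. Mathew showed that linear categories can be glued along any descendable map. At the end of \cite[\S3.7]{Mathew} he asked when the same is true of compact generators, with descent for Brauer groups in view, and he singled out $L_nS^0\to E_n$ and its $K(n)$-local form.

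We write $\C_B$ for the base change of an $A$-linear category $\C$ to $B$.

\begin{definition}
A map $A\to B$ of $\e\infty$-rings satisfies \textbf{generator descent} if an $A$-linear category $\C$ has a compact generator whenever $\C_B$ does.
\end{definition}

Generator descent is known for faithful finite Galois extensions \cite{Mathew,GL}, and Mor \cite[\S3]{Mor} proved it for descendable algebras that are dualizable. This does not cover $E_n$, which is not dualizable even $K(n)$-locally. As a result, Mor's identification of the relative Brauer group of the $K(n)$-local sphere with its cohomological counterpart was left open for $n>1$.

In this paper, we settle the question for the Hopkins--Ravenel map. Our first result says that the only possible obstruction is rational.

\begin{theorem}\label{main}
Let $L_nS^0\to B$ be any descendable map of $\e\infty$-rings. An $L_nS^0$-linear category $\C$ has a compact generator if and only if both $\C_B$ and $\C_\Q$ have one.
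\end{theorem}

The second says that this obstruction really occurs. Call a ring spectrum \emph{periodic} if its homotopy ring contains a homogeneous unit of nonzero degree.

\begin{theorem}\label{counter}
Let $k$ be a field. There is a nonzero dualizable $k$-linear category $\C$ with no nonzero compact objects, such that $\C_R$ has a compact generator for every periodic $\e1$-$k$-algebra $R$.
\end{theorem}

Thus even the split extension $k\to k[t^{\pm1}]$, $|t|=2$, fails generator descent. Together the two theorems give the following answer to Mathew's question.

\begin{corollary}\label{answer}
Fix a prime $p$ and a height $n\geq1$.
\begin{enumerate}
\item Generator descent fails for $L_nS^0\to E_n$.
\item Generator descent holds for $L_nS^0\to L_nMU$.
\item Let $B$ be any nonzero $K(n)$-local $\e\infty$-ring, for instance $E_n$. An $L_{K(n)}\Sp$-linear category $\C$ has a compact generator if and only if $\C_B$ does.
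\item The Brauer space satisfies descent along every descendable map $L_nS^0\to B$.
\end{enumerate}
\end{corollary}

Part (3) also settles Mor's question at every height (Corollary~\ref{mor}).

Our basic tool is a way of ruling out compact objects, rather than of building them. After dividing by the compact objects, we may assume that $\C$ has none, and we must then show that $\C=0$. The absence of compact objects survives base change to any filtered colimit of algebras which are perfect as modules. In positive characteristic, residue fields are such colimits, because divided power algebras are unions of finite subalgebras. At positive height, Morava $E$-theory tensored with the endomorphism ring of a type $n$ complex is such a colimit, because $E_n$ is pro-Galois. These two observations also yield the following theorems, where $K_i$ denotes $2$-periodic Morava $K$-theory of height $i$ and $K_0=\Q$.

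\begin{theorem}\label{fiber}
A dualizable $L_nS^0$-linear category $\C$ is compactly generated if and only if $\C_{K_i}$ is compactly generated for $0\leq i\leq n$.
\end{theorem}

\begin{theorem}\label{rings}
Let $A$ be a commutative ring. Suppose either that $A\otimes\Q=0$, or that $A$ is noetherian and $A\otimes\Q$ is regular. Then every descendable map from $A$ to a connective $\e\infty$-ring satisfies generator descent.
\end{theorem}

For these rings, Theorem~\ref{rings} removes flatness from To\"en's theorem. For instance, it covers all affine $h$-covers of noetherian $\F_p$-algebras, which are descendable by Bhatt--Scholze \cite[\S11]{BS}. Connectivity is needed, by Theorem~\ref{counter}. We do not characterize all the descendable maps that satisfy generator descent. Two cases that our methods leave open are recorded in \S\ref{questions}.

The example of Theorem~\ref{counter} draws on earlier constructions. Keller \cite{Keller} showed that an idempotent ideal in the Jacobson radical can give a category without compact objects. Our ideal comes from the ordered groups behind Dubrovin's nearly simple chain domains \cite{Dubrovin} (see also \cite[\S4]{GP}), and we tensor it with an algebra of Cohn \cite{Cohn}. Frolov \cite{Frolov} recently used a comparison of matrix ranks, similar in spirit to Proposition~\ref{notcg}, to show that a certain smooth category is not compactly generated. The phenomenon has an analog for $C^*$-algebras, where a stably projectionless algebra can have a crossed product stably isomorphic to a Cuntz algebra \cite{KK}.

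\section{Categories without compact objects}

This section contains the formal part of the argument. Most of the preliminary lemmas are familiar from the theory of dualizable categories \cite{Efimov}; we give proofs because we need them linearly over a base. The results used later are Propositions~\ref{bar}, \ref{spread} and \ref{nocompact}.

\subsection{Linear categories}

Fix an $\e\infty$-ring $A$. An \emph{$A$-linear category} is a module over $\Mod(A)$ in the $\infty$-category of presentable $\infty$-categories and colimit-preserving functors. In this section, tensor products are over $A$ and ``algebra'' means $\e1$-$A$-algebra. We call a functor \emph{continuous} if it preserves colimits.

Let $\C$ be $A$-linear. Its mapping spectra are $A$-modules, and for compact $X$ we have
\begin{equation}\label{proj}
\Hom(X,M\otimes Y)\simeq M\otimes\Hom(X,Y),\qquad M\in\Mod(A),\ Y\in\C.
\end{equation}
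If $X$ is a compact generator, the compact objects of $\C$ form the thick subcategory $\thick(X)$ that it generates \cite{Neeman}.

For an algebra $R$, let $\C_R$ be the $A$-linear category of left $R$-modules in $\C$. A map $R\to R'$ gives a base change functor $\C_R\to\C_{R'}$, written $X\mapsto X_{R'}$. Its right adjoint is continuous and conservative. Hence base change preserves compact objects, and it carries a set of compact generators to a set of compact generators.

We say that an $A$-module $M$ \emph{kills} $\C$ if $M\otimes X=0$ for all $X\in\C$. The modules that kill $\C$ form a localizing $\otimes$-ideal. An algebra $R$ kills $\C$ exactly when $\C_R=0$.

\begin{lemma}\label{stage}
Let $R=\varinjlim R_j$ be a filtered colimit of algebras.
\begin{enumerate}
\item Let $X,Y\in\C_{R_j}$ be compact. If $X_R\in\thick(Y_R)$, then $X_{R_l}\in\thick(Y_{R_l})$ for some $l\geq j$. In particular, if $X_R=0$ then some $X_{R_l}$ is zero.
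\item If $\C$ is compactly generated, every compact object of $\C_R$ is the base change of a compact object of some $\C_{R_l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $X\in\C_{R_j}$ and any $Y\in\C_{R_j}$, adjunction gives
\[ \Hom(X_R,Y_R)\simeq\varinjlim_{l}\Hom(X_{R_l},Y_{R_l}). \]
So maps, equivalences and homotopy idempotents between base changes of compact objects are defined at a finite stage. Homotopy idempotents split in $\C_{R_l}$, since it has countable sums. It follows that the objects of $\C_R$ which come from $\thick(Y_{R_l})$ for some $l$ form a thick subcategory, which proves (1). In the same way, the objects which come from a compact object at some finite stage form a thick subcategory. It contains a set of compact generators if $\C$ is compactly generated, which proves (2).
\end{proof}

\subsection{Dualizable categories}

An $A$-linear category is dualizable over $\Mod(A)$ if and only if it is a retract, by continuous functors, of a compactly generated stable $\infty$-category. In that case, for a suitable regular cardinal $\kappa$, the colimit functor $\mathrm{Ind}(\C^\kappa)\to\C$ has a fully faithful left adjoint. See \cite[\S D.7.3]{SAG} and \cite[\S2]{Efimov}.

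\begin{lemma}\label{present}
Let $\C$ be dualizable. There are compactly generated $A$-linear categories $\cP,\cQ$ and an $A$-linear continuous functor $q\colon\cP\to\cQ$, with continuous fully faithful right adjoint, such that $\C\simeq\ker q$. For every algebra $R$ we have $\C_R\simeq\ker(\cP_R\to\cQ_R)$, and an object of $\C_R$ is compact if and only if it is compact in $\cP_R$.
\end{lemma}

\begin{proof}
Perfect $A$-modules act on $\C^\kappa$. Hence $\cP=\mathrm{Ind}(\C^\kappa)$ is $A$-linear, and so is the colimit functor $c\colon\cP\to\C$. Let $\iota$ be the left adjoint of $c$. Since $\Mod(A)$ is generated by dualizable objects, a continuous adjoint of a continuous $A$-linear functor is again $A$-linear. Put $\cQ=\ker c$ and $qX=\mathrm{cofib}(\iota cX\to X)$. Then $q$ is left adjoint to the continuous inclusion $\cQ\subset\cP$, so $\cQ$ is compactly generated, and $\ker q=\iota(\C)$.

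Both adjunctions are $A$-linear, so they pass to $R$-modules. Finally, $\iota\colon\C_R\to\cP_R$ is fully faithful and continuous with a continuous right adjoint. It therefore preserves and reflects compactness.
\end{proof}

\begin{lemma}\label{stage2}
Lemma~\ref{stage}(2) holds for every dualizable $\C$.
\end{lemma}

\begin{proof}
A compact object of $\C_R$ is compact in $\cP_R$, so it comes from a compact $X\in\cP_{R_j}$. The compact object $qX$ vanishes over $R$, and hence over some $R_l$. Then $X_{R_l}$ is a compact object of $\C_{R_l}$.
\end{proof}

Let $\Cb$ be the quotient of $\C$ by the localizing subcategory generated by all its compact objects. It is $A$-linear, and it vanishes exactly when $\C$ is compactly generated.

\begin{proposition}\label{bar}
If $\C$ is dualizable, then $\Cb$ is dualizable and has no nonzero compact objects. If $\C_R$ is compactly generated, or has a compact generator, then the same is true of $\Cb_R$.
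\end{proposition}

\begin{proof}
Let $\overline\cP$ be the quotient of $\cP$ by the localizing subcategory generated by the compact objects of $\C$. It is compactly generated. The functor $q$ factors through a localization $\overline\cP\to\cQ$ with continuous right adjoint and kernel $\Cb$. So $\Cb$ is a retract of $\overline\cP$, and its compact objects are compact in $\overline\cP$.

Let $Y\in\Cb$ be compact. By the Neeman--Thomason theorem \cite{Neeman}, $Y\oplus\Sigma Y$ is the image of a compact object $X\in\cP$. Since $qX=0$, the object $X$ is a compact object of $\C$. Its image in $\overline\cP$ is therefore zero, so $Y=0$. (Compare \cite[Proposition 2.10]{Efimov}.)

The functor $\C\to\Cb$ has a continuous, fully faithful, $A$-linear right adjoint. Hence so does $\C_R\to\Cb_R$, and this functor preserves sets of compact generators.
\end{proof}

\subsection{Descendable extensions}

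Let $A\to B$ be descendable. Then $B\otimes-$ is conservative on every $A$-linear category, since the modules $M$ with $M\otimes Y=0$ form a thick $\otimes$-ideal. By \eqref{proj}, we deduce:
\begin{equation}\label{gen}
\text{a compact object $X$ generates $\C$ as soon as $X_B$ generates $\C_B$.}
\end{equation}
Indeed, if $\Hom(X,Y)=0$, then $\Hom(X_B,Y_B)\simeq B\otimes\Hom(X,Y)=0$, so $Y_B=0$ and $Y=0$.

\begin{lemma}\label{reduce}
Suppose $\C_B$ has a compact generator. Then $\C$ is dualizable, and $\C$ has a compact generator if and only if $\Cb=0$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.45]{Mathew}, the symmetric monoidal $\infty$-category of $A$-linear categories is the totalization of those of $B^{\otimes(\bullet+1)}$-linear categories. Dualizability in such a limit can be checked termwise \cite[Proposition 4.6.1.11]{HA}, so $\C$ is dualizable.

If $\C$ has a compact generator then $\Cb=0$. Conversely, suppose $\Cb=0$. The objects $X_B$, for $X\in\C$ compact, then generate $\C_B$. A compact generator of $\C_B$ lies in the thick subcategory generated by finitely many of them, and so in $\thick(X_B)$ for a single $X$. Now apply \eqref{gen}.
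\end{proof}

In general, a compact generator over a filtered colimit is defined at a finite stage but need not generate there. The existence of a generator over $B$ repairs this.

\begin{proposition}\label{spread}
Suppose $A\to B$ is descendable and $\C_B$ has a compact generator. Let $R=\varinjlim R_j$ be a filtered colimit of algebras. If $\C_R$ has a compact generator, then so does some $\C_{R_l}$. If $\C_R=0$, then some $\C_{R_l}$ is zero.
\end{proposition}

\begin{proof}
Let $G$ be a compact generator of $\C_B$. By Lemmas~\ref{reduce} and \ref{stage2}, there is a compact $X\in\C_{R_j}$ such that $X_R$ generates $\C_R$. If $\C_R=0$ we take $X=0$.

The object $X_{B\otimes R}$ generates $\C_{B\otimes R}$, so $G_{B\otimes R}\in\thick(X_{B\otimes R})$. By Lemma~\ref{stage}(1), applied to $\C_B$, we have $G_{B\otimes R_l}\in\thick(X_{B\otimes R_l})$ for some $l\geq j$. Since $G_{B\otimes R_l}$ is a generator, so is $X_{B\otimes R_l}$. By \eqref{gen}, applied to $\C_{R_l}$, the object $X_{R_l}$ generates $\C_{R_l}$.
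\end{proof}

\subsection{Ind-perfect algebras}

\begin{definition}
An algebra is \textbf{ind-perfect} if it is a filtered colimit of algebras whose underlying $A$-modules are perfect.
\end{definition}

If $R$ itself is perfect, the forgetful functor $\C_R\to\C$ has the continuous right adjoint $Y\mapsto R^\vee\otimes Y$. It therefore preserves compact objects. This is the observation behind the descent results of \cite{GL,Mor}.

\begin{proposition}\label{nocompact}
Let $\C$ be dualizable with no nonzero compact objects, and let $R$ be ind-perfect. Then $\C_R$ has no nonzero compact objects.
\end{proposition}

\begin{proof}
By Lemma~\ref{stage2}, we may assume that $R$ is perfect. In that case the forgetful functor preserves compact objects and is conservative.
\end{proof}

\begin{corollary}
Every descendable, ind-perfect $\e\infty$-$A$-algebra $B$ satisfies generator descent. This applies to any descendable filtered colimit of finite Galois extensions.
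\end{corollary}

\begin{proof}
If $\C_B$ has a compact generator, then $\Cb_B=0$ by Propositions~\ref{bar} and \ref{nocompact}. So $\Cb=0$, and Lemma~\ref{reduce} applies.
\end{proof}

\section{Commutative rings}

In this section, $A$ is an ordinary commutative ring, and we prove Theorem~\ref{rings}. Tensor products are derived.

\subsection{Quotients in positive characteristic}

A quotient of $A$ need not be a perfect $A$-module. In positive characteristic, however, Tate's resolution \cite{Tate} can be truncated without losing its multiplication.

\begin{proposition}\label{tate}
If an ideal $\fa\subset A$ contains a prime number $p$, then $A/\fa$ is ind-perfect over $A$.
\end{proposition}

\begin{proof}
We work with nonnegatively graded dg rings which are graded commutative and in which odd elements square to zero. These define $\e\infty$-rings, compatibly with quasi-isomorphisms and filtered colimits. Choose such a dg ring $P$, free over $\Z$ in each degree, with a quasi-isomorphism $P\to A$. The dg ring $Q=P/p$ is the cone of $p$ on $P$, so it is a perfect $P$-module.

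Tate's procedure factors $Q\to A/\fa$ through a quasi-isomorphism $Q\langle Y\rangle\to A/\fa$. Here $Y$ is a set of variables of positive degree. The odd ones are exterior, and the even ones carry divided powers, with $dy^{(i)}=dy\cdot y^{(i-1)}$.

For a finite subset $Y'\subset Y$ and $j\geq1$, let $Q(Y',j)$ be the $Q$-span of the monomials in $Y'$ which involve only divided powers $y^{(i)}$ with $i<p^j$. This is a subring, because $\binom{a+b}{a}\equiv0 \pmod p$ when $a,b<p^j\leq a+b$. It is closed under $d$ provided it contains $dy$ for every $y\in Y'$. Each $dy$ involves finitely many variables, all of smaller degree than $y$, so any pair $(Y',j)$ can be enlarged to one with this property.

Thus $Q\langle Y\rangle$ is the filtered union of the dg subrings $Q(Y',j)$. Each of these has a finite basis of monomials over $Q$. Filtering by the degree of the monomials shows that it is perfect over $Q$, and hence over $P\simeq A$.
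\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem~\ref{rings}]
Let $A\to B$ be descendable with $B$ connective, and suppose $\C_B$ has a compact generator. By Lemma~\ref{reduce} and Proposition~\ref{bar}, we may assume that $\C$ is dualizable with no nonzero compact objects, and we must show that $\C=0$. Suppose that $\C\neq0$.

We first find a point at which $\C$ is concentrated. By Proposition~\ref{spread}, the set of ideals $\fa$ with $\C_{A/\fa}\neq0$ is closed under unions of chains. It contains the zero ideal, so it has a maximal element $\p$. Let $R$ be an algebra whose homotopy groups are killed by $\p$ and vanish in all but finitely many degrees. For $f\notin\p$, the cone of $f$ on $R$ is a finite extension of shifts of $A/(\p,f)$-modules, so it kills $\C$. Hence $f$ acts invertibly on $\C_R$. Taking $R=A/\p$, we see that $\p$ is prime. For any $R$ as above, we obtain
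\begin{equation}\label{loc}
\C_R\simeq\C_{R_\p}.
\end{equation}
In particular, $\C_k\simeq\C_{A/\p}$ is nonzero, where $k$ is the residue field at $\p$.

Next, we claim that $\C_k$ has a nonzero compact object. The connective $\e\infty$-ring $k\otimes_AB$ is nonzero, so it maps to a field $L\supset k$. By base change from $B$, the category $\C_L$ has a compact generator. By Proposition~\ref{spread}, so does $\C_S$ for some finitely generated $k$-subalgebra $S\subset L$. Hence so does $\C_{k'}$, where $k'$ is the residue field of a closed point of $\mathrm{Spec}\,S$. Since $k'/k$ is finite, $\C_{k'}$ is nonzero, and the forgetful functor $\C_{k'}\to\C_k$ preserves compact objects. This proves the claim.

If $\p$ contains a prime number, then $A/\p$ is ind-perfect by Proposition~\ref{tate}. The claim now contradicts Proposition~\ref{nocompact}.

Otherwise, our hypothesis implies that $A$ is noetherian and $A_\p$ is regular. Choose generators $x_1,\dots,x_r$ of $\p$ such that $x_1,\dots,x_d$ is a regular system of parameters of $A_\p$. Let $R$ be the Koszul algebra on $x_1,\dots,x_r$. It is perfect over $A$, and \eqref{loc} applies to it. Moreover, $R_\p$ is the tensor product of $k$ with the Koszul algebra on $x_{d+1},\dots,x_r$, so it is a nonzero $k$-algebra. Base change $\C_k\to\C_{R_\p}\simeq\C_R$ is therefore conservative, and $\C_R$ has a nonzero compact object. This again contradicts Proposition~\ref{nocompact}.
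\end{proof}

\section{Periodization}

Our goal in this section is to prove Theorem~\ref{counter}. Fix a field $k$. The category will be the kernel of a smashing localization of modules over $V\otimes_kT$, for two explicit algebras $V$ and $T$. The first supplies an idempotent ideal generated by one element. The second supplies one-sided inverses in nonzero degrees, which can be moved to degree zero only after periodization.

\subsection{An ordered group}

Let $G$ be the group of maps $\mathbb{R}\to\mathbb{R}$ of the form $s\mapsto2^ms+c$, with $m\in\Z$ and $c\in\Z[1/2]$, under composition. The point $\theta=\sqrt2$ has trivial stabilizer. Declare $g<h$ if $g(\theta)<h(\theta)$. This is a total order on $G$, invariant under left multiplication. Let $P=\{g\in G:g>1\}$. Then $g<gh$ for all $g\in G$ and $h\in P$; in particular $P$ is closed under products.

\begin{lemma}\label{simple}
For any $g,h\in P$, there are $a,b\in P$ with $h=bga$.
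\end{lemma}

\begin{proof}
Since $h^{-1}(\theta)<\theta$, we can choose $s_0\in\Z[1/2]$ strictly between these two points. Let $a(s)=s_0+2^m(s-s_0)$ with $m\geq1$. Then $a\in P$. For $m$ large we have $ah^{-1}(\theta)<g^{-1}(\theta)$, that is, $gah^{-1}<1$. The inverse $b=ha^{-1}g^{-1}$ then lies in $P$.
\end{proof}

Let $V\subset k[G]$ be the subalgebra spanned by $1$ and $P$, and let $\m\subset V$ be the ideal spanned by $P$, so that $V/\m=k$. By Lemma~\ref{simple},
\begin{equation}\label{ideal}
\m=\m^2=VgV\qquad\text{for every } g\in P.
\end{equation}
The right ideals $gV$, for $g\in P$, are free and totally ordered by inclusion, and their union is $\m$. So $\m$ is a flat right $V$-module. It follows that $\m\otimes^{\mathbb L}_Vk=\m/\m^2=0$, and hence $k\otimes^{\mathbb L}_Vk\simeq k$.

The ring $k[G]$ is a skew Laurent polynomial ring over the commutative domain $k[\Z[1/2]]$. It is therefore a left and right Ore domain. Let $\Delta$ be its division ring of fractions.

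\begin{lemma}\label{invert}
A square matrix over $V$ which is congruent to the identity modulo $\m$ is invertible over $\Delta$.
\end{lemma}

\begin{proof}
Write the matrix as $1+\mu$, where $\mu$ has entries in $\m$. If it is singular, then $v(1+\mu)=0$ for some nonzero row vector $v$ over $\Delta$. Clearing denominators on the left, we may assume that $v$ has entries in $k[G]$. Let $g$ be the smallest group element occurring in an entry of $v$. Every group element occurring in $v\mu$ has the form $g'h$ with $g'\geq g$ and $h\in P$, and so is larger than $g$. Thus $g$ occurs in $v+v\mu$, a contradiction.
\end{proof}

\subsection{The category}

Let $T$ be the graded algebra
\[ T=k\langle x_0,x_1,y_0,y_1\rangle/(y_ix_j=\delta_{ij}),\qquad |x_i|=2,\quad |y_i|=-2. \]
It acts on the free algebra $H=k\langle x_0,x_1\rangle$. The element $x_i$ acts by left multiplication, while $y_i$ deletes an initial letter $x_i$ and kills all other words. Note that $H$ is finite-dimensional in each degree.

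Put $\Lambda=V\otimes_kT$, with $V$ in degree zero, and regard it as a dg algebra with zero differential. The quotient map $\Lambda\to T$ has kernel $I=\m\otimes_kT$, and $T\otimes^{\mathbb L}_\Lambda T\simeq T$. Let $\D$ be the $k$-linear category of left $\Lambda$-modules $N$ with $T\otimes^{\mathbb L}_\Lambda N=0$. Equivalently,
\[ \D=\{N:\ \m\otimes^{\mathbb L}_VN\xrightarrow{\ \sim\ }N\}. \]
The inclusion of $\D$ into all $\Lambda$-modules has the continuous right adjoint $I\otimes^{\mathbb L}_\Lambda-$. Hence $\D$ is dualizable, and its compact objects are the perfect $\Lambda$-modules which it contains.

\begin{proposition}\label{notcg}
The category $\D$ is not compactly generated.
\end{proposition}

\begin{proof}
Consider the nonzero $\Lambda$-module $M=\Delta\otimes_kH$. It belongs to $\D$, because $\m\otimes_V\Delta=\varinjlim_g g\Delta=\Delta$. We show that $\Hom(K,M)=0$ for every compact $K\in\D$.

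Replacing $K$ by $K\oplus\Sigma K$, we may assume by \cite{Thomason} that $K$ is a semifree dg module with a finite basis $e_1,\dots,e_r$. The semifree $T$-module $K/IK$ is acyclic, and hence contractible. Lift a contraction to a $\Lambda$-linear map $h\colon K\to K$ of degree one. Then $\phi=dh+hd$ is a nullhomotopic chain map, and its matrix is congruent to the identity modulo $I$.

In degree $m$, the complex $\Hom_\Lambda(K,M)$ is $\Delta\otimes_k\bigoplus_iH_{m+|e_i|}$, a finite-dimensional right $\Delta$-vector space. The map induced by $\phi$ on it is given by a square matrix over $V$ which is congruent to the identity modulo $\m$. By Lemma~\ref{invert}, this map is bijective. So the complex has a nullhomotopic automorphism, and it is acyclic.
\end{proof}

\subsection{A compact generator}

\begin{proposition}\label{percg}
Let $R=k[t^{\pm1}]$ with $|t|=2d>0$. Then $\D_R$ has a compact generator.
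\end{proposition}

\begin{proof}
The category $\D_R$ consists of the left modules over $\Lambda'=\Lambda[t^{\pm1}]$ whose underlying $\Lambda$-module lies in $\D$. Fix $g\in P$, and use Lemma~\ref{simple} to write $g=bga$ with $a,b\in P$. Define elements of degree zero in $\Lambda'$ by
\[ \alpha=a\,x_1^d\,t^{-1},\qquad \beta=b\,y_1^d\,t. \]
Since $V$, $T$ and $t$ commute with one another, the relations of $T$ give
\begin{equation}\label{rel}
\beta g\alpha=g,\qquad y_0\,g\alpha=0,\qquad \beta g\,x_0=0,\qquad y_0\,g\,x_0=g.
\end{equation}

Let $X$ be the direct sum of the cones of right multiplication by $1+\alpha$ and by $1+\beta$ on $\Lambda'$. Both elements map to $1$ in $T[t^{\pm1}]$, so $X$ is a compact object of $\D_R$. We claim that it generates.

Suppose $N\in\D_R$ and $\Hom(X,N)=0$. Then $1+\alpha$ and $1+\beta$ act bijectively on $\pi_*N$, and we compute with operators on this module. The first relation in \eqref{rel} says that $(1+\beta)g\alpha=g(1+\alpha)$. So
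\[ (1+\beta)^{-1}g=g\alpha(1+\alpha)^{-1}, \]
and the second relation gives $y_0(1+\beta)^{-1}g=0$. The third relation says that $(1+\beta)gx_0=gx_0$. Using the fourth, we conclude that
\[ g=y_0\,gx_0=y_0(1+\beta)^{-1}g\,x_0=0 \]
on $\pi_*N$.

By \eqref{ideal}, all of $\m$ acts by zero on $\pi_*N$. Since $\m$ is flat and $\m=\m^2$, we get
\[ \pi_*N\simeq\pi_*(\m\otimes_V^{\mathbb L}N)\simeq\m\otimes_V\pi_*N=0. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $\C=\overline\D$. It is nonzero by Proposition~\ref{notcg}. By Proposition~\ref{bar}, it is dualizable and has no nonzero compact objects.

Let $R$ be periodic. A suitable power of the given unit has degree $2d>0$. It defines a map to $R$ from the free $\e1$-algebra $k[t]$, $|t|=2d$, and this map extends to the localization $k[t^{\pm1}]$ by \cite[\S7.2.3]{HA}. By Proposition~\ref{percg} and base change, $\D_R$ has a compact generator. Hence so does $\C_R$.
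\end{proof}

\begin{corollary}\label{fails}
Let $A\to B$ be a map of $\e\infty$-rings. If there is an $\e\infty$-map from $A$ to a field $k$ such that $k\otimes_AB$ is periodic, then $A\to B$ fails generator descent.
\end{corollary}

\begin{proof}
Regard the category $\C$ of Theorem~\ref{counter} as $A$-linear. Its base change to $B$ is its base change along $k\to k\otimes_AB$.
\end{proof}

\section{Chromatic homotopy theory}

We now turn to the $E(n)$-local category at a prime $p$. Since $L_n$ is smashing, this category is $\Mod(L_nS^0)$, and every $E(n)$-local ring spectrum is an $L_nS^0$-algebra. Both of the main proofs go by induction on $n$, beginning with $L_0S^0=\Q$.

\subsection{The top chromatic layer}

Let $n\geq1$. We write $E_n$ for the Morava $E$-theory of a height $n$ formal group over $\Fb$. Let $K_n$ be its quotient by a regular system of parameters of $\pi_0E_n$, with any choice of $\e1$-$E_n$-algebra structure \cite{Angeltveit}. Fix a finite spectrum $F$ of type $n$, and let $\mathrm{End}(F)=F\otimes DF$. We use the following known results.

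\begin{enumerate}
\item[(a)] The map from $L_nS^0$ to the Morava $E$-theory of any perfect field of characteristic $p$ is descendable (Hopkins--Ravenel; see \cite[Theorem 4.18]{Mathew}).
\item[(b)] The fiber of $L_nS^0\to L_{n-1}S^0$ lies in the localizing subcategory generated by $L_nF$. Tensoring with $F$ inverts $K(n)$-equivalences of $E(n)$-local spectra. If $X$ is dualizable in $L_{K(n)}\Sp$, then $F\otimes X$ is a perfect $L_nS^0$-module. See \cite[\S\S6--8]{HS}.
\item[(c)] $E_n$ is the $K(n)$-localization of a filtered colimit of $\e\infty$-rings $E^{(j)}$ which are finite Galois extensions of $L_{K(n)}S^0$, and so are $K(n)$-locally dualizable. See \cite{DH} and \cite[\S5.4, Proposition 6.2.1]{Rognes}.
\item[(d)] There is a functor $S\mapsto E_n(S)$ from perfect $\Fb$-algebras to $\e\infty$-$E_n$-algebras, with $E_n(\Fb)=E_n$ and $\pi_*(K_n\otimes_{E_n}E_n(S))=S[u^{\pm1}]$. Every nonzero $K(n)$-local $\e\infty$-ring maps to $E_n(L)$ for some algebraically closed field $L$. See \cite[\S2 and Theorem D]{BSY}.
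\end{enumerate}

Put $R_n=\mathrm{End}(F)\otimes E_n$. Its homotopy groups have finite length over $\pi_0E_n$, so the maximal ideal acts nilpotently on it. It is thus a retract of its tensor product with a Koszul complex on powers of the parameters. In particular,
\begin{equation}\label{thickK}
R_n\in\thick(K_n)\subset\Mod(E_n).
\end{equation}

\begin{proposition}\label{top}
Let $\C$ be a dualizable $L_nS^0$-linear category with no nonzero compact objects.
\begin{enumerate}
\item The category $\C_{R_n}$ has no nonzero compact objects.
\item If $\C_{R_n}=0$, then $\C\simeq\C_{L_{n-1}S^0}$. In particular, $\C$ is $L_{n-1}S^0$-linear.
\end{enumerate}
\end{proposition}

\begin{proof}
By (b) and (c), $R_n$ is the filtered colimit of the algebras $\mathrm{End}(F)\otimes E^{(j)}$, and these are perfect over $L_nS^0$. So $R_n$ is ind-perfect, and (1) follows from Proposition~\ref{nocompact}.

If $R_n$ kills $\C$, then so does $L_n\mathrm{End}(F)$, by (a). Hence so does $L_nF$, since $F$ is a retract of $\mathrm{End}(F)\otimes F$. By (b), the map $X\to L_{n-1}S^0\otimes X$ is then an equivalence for every $X\in\C$.
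\end{proof}

\subsection{Detection by Morava $K$-theories}

\begin{proof}[Proof of Theorem~\ref{fiber}]
Base change preserves compact generation, which gives one direction. For the other, Proposition~\ref{bar} lets us assume that $\C$ has no nonzero compact objects, and we must show that $\C=0$. For $n=0$ this is clear, since $\C=\C_\Q$.

Let $n\geq1$, and let $X\in\C_{K_n}$ be compact. As $K_n$ is perfect over $E_n$, the underlying object $X'\in\C_{E_n}$ is compact. Then $\mathrm{End}(F)\otimes X'$ is a compact object of $\C_{R_n}$, so it vanishes by Proposition~\ref{top}(1). Hence $F\otimes X'=0$. Now $F\otimes K_n$ is a nonzero sum of shifts of $K_n$, so $K_n\otimes_{E_n}X'=0$. Since $X'$ is a retract of this object, $X=0$.

As $\C_{K_n}$ is compactly generated, it must be zero. By \eqref{thickK}, $\C_{R_n}=0$. So $\C$ is $L_{n-1}S^0$-linear by Proposition~\ref{top}(2), and it vanishes by induction.
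\end{proof}

Recall that the \emph{telescope conjecture} holds for an $\e1$-ring $R$ if the kernel of every smashing localization of its module category is generated by compact $R$-modules. The next result can be compared with Antieau's \'etale-local principle \cite{Antieau}.

\begin{corollary}
Let $R$ be an $E(n)$-local $\e1$-ring. If the telescope conjecture holds for $K_i\otimes R$ for all $0\leq i\leq n$, then it holds for $R$.
\end{corollary}

\begin{proof}
The kernel $\C$ of a smashing localization is dualizable and $L_nS^0$-linear, and its compact objects are compact $R$-modules. Its base change $\C_{K_i}$ is the kernel of a smashing localization of $K_i\otimes R$-modules. Now apply Theorem~\ref{fiber}.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction is again base change. For the other, by Lemma~\ref{reduce} and Proposition~\ref{bar}, we may assume that $\C$ is dualizable with no nonzero compact objects, while $\C_B$ and $\C_\Q$ have compact generators. We must show that $\C=0$. This is clear for $n=0$.

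Let $n\geq1$. Since $B$ is descendable, $K_n\otimes B\neq0$. So $L_{K(n)}B\neq0$, and (d) provides an $\e\infty$-map $B\to E_n(L)$ with $L$ algebraically closed. For a perfect $\Fb$-algebra $S$, write
\[ R_n(S)=\mathrm{End}(F)\otimes E_n(S)\simeq R_n\otimes_{E_n}E_n(S). \]
By base change from $B$, the category $\C_{R_n(L)}$ has a compact generator.

The field $L$ is the filtered union of the perfect closures $S$ of its finitely generated $\Fb$-subalgebras. By (d), the map $\varinjlim_SE_n(S)\to E_n(L)$ becomes an equivalence after applying $K_n\otimes_{E_n}-$. By \eqref{thickK}, it follows that $R_n(L)\simeq\varinjlim_SR_n(S)$. Proposition~\ref{spread} now shows that $\C_{R_n(S)}$ has a compact generator for one such $S$.

By the Nullstellensatz, there is an $\Fb$-algebra map $S\to\Fb$. Base change along it gives a compact generator of $\C_{R_n}$. By Proposition~\ref{top}, $\C_{R_n}=0$ and $\C$ is $L_{n-1}S^0$-linear. The map $L_{n-1}S^0\to L_{n-1}B$ is descendable, and $\C_{L_{n-1}B}\simeq\C_B$. So $\C=0$ by induction.
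\end{proof}

For an $\e\infty$-ring $A$, the \emph{Brauer space} $\Br(A)$ is the space of invertible $A$-linear categories which have a compact generator. These are the module categories of Azumaya $A$-algebras \cite{AG}. Corollary~\ref{answer}(4) is the assertion that
\begin{equation}\label{brauer}
\Br(L_nS^0)\xrightarrow{\ \sim\ }\mathrm{Tot}\,\Br(B^{\otimes(\bullet+1)}).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{answer}]
For (1), apply Corollary~\ref{fails} to the map $L_nS^0\to L_0S^0=\Q$. The ring $\Q\otimes E_n$ is periodic, and the same is true for any other choice of residue field.

For (2), note that $E_n$ is a retract of $L_nMU\otimes E_n$, since it is complex orientable. So $L_nS^0\to L_nMU$ is descendable by (a). There is an $\e\infty$-map $L_nMU\to\Q\otimes MU\to\Q$. Hence a compact generator of $\C_{L_nMU}$ gives one of $\C_\Q$, and Theorem~\ref{main} applies.

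For (3), regard $\C$ as $L_nS^0$-linear through $K(n)$-localization. Then $\C_\Q=0$. By (d), $B$ maps to some $E_n(L)$. So $L_nS^0\to B$ is descendable, by (a) and \cite[Proposition 3.24]{Mathew}, and Theorem~\ref{main} applies.

For (4), the spaces of all invertible linear categories satisfy descent along $L_nS^0\to B$, by \cite[Proposition 3.45]{Mathew}. To prove \eqref{brauer}, it therefore suffices to show that an invertible $\C$ has a compact generator if $\C_B$ does. Stefanich \cite{Stefanich} proved that every invertible linear category over a truncated connective $\e\infty$-ring has a compact generator. This applies to $\C_\Q$, and we conclude by Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{mor}
Let $\C$ be an invertible $L_{K(n)}\Sp$-linear category whose base change to a Morava $E$-theory of height $n$ is trivial. Then $\C$ is the category of modules over a $K(n)$-local Azumaya algebra.
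\end{corollary}

\begin{proof}
The category of $K(n)$-local modules over a Morava $E$-theory $E$ has the compact generator $F\otimes E$. By Corollary~\ref{answer}(3), $\C$ has a compact generator $X$. The enriched mapping functor $\C\to L_{K(n)}\Sp$ corepresented by $X$ is conservative. It is also continuous, as one checks after tensoring with $F$, using that $DF\otimes X$ is compact. By the enriched Schwede--Shipley theorem \cite[\S3]{Mor}, $\C$ is the category of $K(n)$-local modules over the endomorphism algebra of $X$. This algebra is Azumaya because $\C$ is invertible.
\end{proof}

\subsection{Questions}\label{questions}

The restriction on points of characteristic zero in Theorem~\ref{rings} comes from the proof of Proposition~\ref{tate}: a rational divided power algebra is a polynomial ring, and it cannot be truncated. The simplest case that we cannot decide is the following.

\begin{question}
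Does $\Q[\epsilon]/\epsilon^2\to\Q$ satisfy generator descent?
\end{question}

Corollary~\ref{answer} shows that Brauer spaces can satisfy descent along a map for which generator descent fails. We do not know how far this extends.

\begin{question}
Does the Brauer space satisfy descent along every descendable map of $\e\infty$-rings?
\end{question}

\end{document}
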